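\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rr}{\operatorname{rr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ph}{^{1/p^{\infty}}}
\newcommand{\wt}{\widetilde}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Approximation of places over tame fields\\ with bounded wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By a theorem of F.-V.~Kuhlmann, a place of an algebraic function field can be
replaced by a place with finitely generated value group and residue field,
without changing finitely many given values and residues. The price is a
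passage to the $p$-divisible hull of the value group and the perfect hull of
the residue field. We show that over a tame ground field, of any rank and of
equal or mixed characteristic, both hulls can be replaced by finite extensions
whose degrees are bounded in terms of the transcendence degree $n$ alone. If
$p>(n+1)!$, no extension is needed. Over general valued fields there is no such
bound, even for $n=1$.
\end{abstract}

\section{Introduction}

\subsection{Approximation of places}
Let $F|K$ be an algebraic function field of transcendence degree $n$, and let
$\wp$ be a place of $K$. We use the notation of [K2]. Thus $S(F|K;\wp)$ is the
set of extensions of $\wp$ to $F$. For $Q\in S(F|K;\wp)$ we write $FQ$ for the
residue field, $v_QF$ for the value group, $\dim Q$ for $\trdeg FQ|K\wp$, and
$\rr Q$ for the rational rank of $v_QF/v_\wp K$. The non-negative integer
\[ \delta=n-\dim Q-\rr Q \]
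is the {\bf transcendence defect} of $Q$. If it is zero, then $Q$ is an
{\bf Abhyankar place}, and we call $F|K$ an {\bf Abhyankar function field}. An
{\bf $r$-extension} of an ordered abelian group $\Gamma$ is the group
$\Gamma\oplus\Z^r$ with some ordering that extends the one of $\Gamma$.

Kuhlmann and Prestel [K--P] showed, for trivial $\wp$ in characteristic $0$,
that $Q$ can be approximated by places with finitely generated value group and
residue field. Apart from new free generators, these lie inside $v_QF$ and $FQ$.
Theorem~1 of [K2] extends this to arbitrary $(K,\wp)$. In residue characteristic
$p>0$, however, it has the $p$-divisible hull of $v_QF$ and the perfect hull of
$FQ$ in their place, and it does not say how much of these hulls is used.

Unspecified finite extensions also occur in later work. They appear in the local
uniformization theorems of Knaf and Kuhlmann [K--K1] and of Temkin [T], in the
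density theorems of [B--K--K], and in the recent theorem of [K--K2] on large
imperfect fields. One expects that local uniformization without extension of $F$
would remove them when $\wp$ is trivial, but in arbitrary characteristic this is
available only up to dimension three ([C--P]).

{\bf Throughout the paper, all residue fields have characteristic $p>0$.}

\subsection{Extensions of bounded degree in place of the hulls}
A valued field is {\bf tame} if its value group is $p$-divisible, its residue
field is perfect, and it has no proper immediate algebraic extension (cf.\
[K2, Lemma~30]). Examples are the trivially valued perfect fields, all
algebraically closed valued fields such as $\mathbb C_p$, and the power series
fields $k((G))$ with $k$ perfect and $G$ $p$-divisible. We set
\[ q_n=\text{the largest power of $p$ that does not exceed }(n+1)!\,. \]

\begin{theorem}\label{main}
Assume that $(K,\wp)$ is tame. Let $Q\in S(F|K;\wp)$ have transcendence defect
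$\delta$, and let $a_1,\ldots,a_m\in F$. Then there are a group $\Gamma$ between
$v_QF$ and its $p$-divisible hull and a purely inseparable extension
$\kappa|FQ$ with
\begin{equation}\label{bound}
(\Gamma:v_QF)\cdot[\kappa:FQ]\;\le\;q_n^{\,\delta}
\end{equation}
for which the following holds. Given integers $d_1\ge\dim Q$ and $r_1\ge\rr Q$
with $1\le d_1+r_1\le n$, and any $(r_1-\rr Q)$-extension $\Gamma_1$ of
$\Gamma$, there is $P\in S(F|K;\wp)$ such that
\[ a_iP=a_iQ\quad\text{and}\quad v_Pa_i=v_Qa_i\qquad(1\le i\le m) \]
and

\smallskip
(a) $\dim P=d_1$, and $FP$ is finitely generated over $K\wp$ and lies in the
rational function field in $d_1-\dim Q$ variables over $\kappa$,

\smallskip
(b) $\rr P=r_1$, and $v_PF$ is finitely generated over $v_\wp K$ and lies in
$\Gamma_1$.
\end{theorem}

The bound (\ref{bound}) is at most $((n+1)!)^n$. So it is uniform in $p$, in
$K$, in the equations of $F$, in $Q$ and in the $a_i$. There is no condition on
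the rank of $\wp$ or $Q$, and $K$ may have characteristic $0$. For large $p$ we
recover the conclusion known from residue characteristic $0$:

\begin{corollary}\label{largep}
If $(K,\wp)$ is tame and $p>(n+1)!$, then Theorem~\ref{main} holds with
$\Gamma=v_QF$ and $\kappa=FQ$.
\end{corollary}

Theorem~\ref{main} also gives information over some ground fields that are not
tame. The next corollary applies, for instance, to every finitely generated field
of characteristic $p$ with the trivial place or a prime divisor.

\begin{corollary}\label{abh}
Let $(K,\wp)$ be an Abhyankar function field over a tame field $K_0$. Then
Theorem~\ref{main} holds for $(K,\wp)$ with $q_N$ in place of $q_n$, where
$N=\trdeg F|K_0$.
\end{corollary}

\begin{corollary}\label{triv}
Let $K$ be any field of characteristic $p$, and let $Q$ be a place of $F|K$ with
$FQ|K$ separable. For all $a_1,\ldots,a_m\in F$ there is an Abhyankar place $P$
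of $F|K$ with the same values and residues on the $a_i$ such that
$v_PF\subseteq\Gamma$, where $\Gamma\supseteq v_QF$ and $(\Gamma:v_QF)$ divides
$q_n^{\,\delta}$.
\end{corollary}

\subsection{Can the hulls be removed altogether?}
One would like to delete both hulls from Theorem~1 of [K2]. In the generality of
that theorem this is impossible, and even a bound is impossible:

\begin{theorem}\label{ex}
For every $h\ge1$ there are a valued field $(K,\wp)$, an element
$a\in K\wp\setminus(K\wp)^p$ and a function field $F|K$ in one variable with the
following properties. The place $\wp$ has an immediate extension $Q$ to $F$, but
every $P\in S(F|K;\wp)$ with $\dim P+\rr P=1$ satisfies $a^{1/p^h}\in FP$.
\end{theorem}

Hence Theorem~\ref{main} needs some hypothesis on $(K,\wp)$. Two questions remain
open here. First, we have not decided whether the bound in (\ref{bound}) can be
replaced by $1$ when $p\le(n+1)!$. This is closely related to the principle
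(RP=EC) of [K2], called (R4) in [A--D--F]. Second, we do not know whether a bound
exists over $\mathbb Q_p$.

\subsection{The key ingredient}
The proof in [K2] passes to a tame extension of $F$, and all control of degrees
is lost at that point. We regain it through the following theorem. A
{\bf Gau{\ss} variable} over a valued field is an element of value $0$ whose
residue is transcendental over the residue field. Henselizations are marked by
the superscript $h$.

\begin{theorem}\label{key}
Let $(K,v)$ be tame and maximal, and let $(F|K,v)$ be a function field of
transcendence degree $n$ and transcendence defect $\delta\ge1$. Let $U$ be a
Gau{\ss} variable over $F$. Then there are

\smallskip
-- an Abhyankar function field $E|K$ with $U\in E\subset F(U)^h$,

-- a transcendence basis $x_1,\ldots,x_\delta$ of $F_1:=F.E$ over $E$,

-- finitely many $y_i\in F_1$ with $v(y_i-1)>0$,

\smallskip\noindent
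such that
\[ [F_1^h:E(x_1,\ldots,x_\delta)^h]\;\le\;(n+1)! \]
holds for $v$, and more generally for every extension $w$ of $v|_E$ to $F_1$
that satisfies $w(y_i-1)>0$ for all $i$.
\end{theorem}

To prove this we degenerate a projective model of $F$ along $v$ and bound the
multiplicity of the limit at the center of $v$. Degeneration to initial forms is
the basis of Teissier's approach to local uniformization [TE]. The multiplicity
estimate is modelled on Mumford's bound $(n+1)!$ for asymptotically semistable
varieties [MU, \S3].

We then lower the transcendence defect one curve at a time, as is done in
[K--K1] and [T]. Kuhlmann's henselian rationality theorem will show that each
step causes only wild ramification, and Theorem~\ref{key} will bound its degree.

\section{Some preliminaries}
From now on we work with valuations. The value group, residue field, valuation
ring and maximal ideal of $(L,v)$ are written $vL$, $Lv$, $\cO_L$ and $\cM_L$.
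Function fields may have transcendence degree $0$. The transcendence defect is
additive in towers, so subextensions of Abhyankar function fields are Abhyankar.

\subsection{Tame fields}
Tame fields are henselian, defectless and perfect. We shall use the following
published results.

\begin{itemize}
\item[(T1)] Every valued field $L$ has an algebraic extension which is tame, with
value group the $p$-divisible hull of $vL$ and residue field $(Lv)\ph$
([K2, Proposition~32]). We call it a {\bf tame hull} of $L$.
\item[(T2)] If $L$ is relatively algebraically closed in a tame field $\Omega$
and $\Omega v|Lv$ is algebraic, then $L$ is tame, $Lv=\Omega v$, and
$v\Omega/vL$ is torsion free ([K2, Lemma~33], [K4]).
\item[(T3)] An Abhyankar function field over a defectless field is defectless
([K3]).
\item[(T4)] If $L$ is an immediate function field of transcendence degree $1$
over a tame field $\cE$, then $L\subset\cE(y)^h$ for some $y\in L$ ([K5]).
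\item[(T5)] Let $L'|L$ be an extension of valued fields such that $vL$ is
existentially closed in $vL'$ and $Lv$ is existentially closed in $L'v$. Suppose
that $L$ is tame, or that $L$ is henselian and defectless and $L'|L$ has no
transcendence defect. Then $(L,v)$ is existentially closed in $(L',v)$ ([K4]).
\item[(T6)] If $K$ is maximal, then every finite-dimensional $K$-subspace of a
valued extension field has a {\bf valuation basis}, that is, a basis $(b_i)$ with
$v\sum c_ib_i=\min v(c_ib_i)$ for all $c_i\in K$ ([BA]).
\item[(T7)] Let $L|K$ have finite transcendence degree and let $v$ be nontrivial
on $L$. If $vL/vK$ is not torsion or $Lv|Kv$ is transcendental, then $L$ has an
immediate extension of infinite transcendence degree ([B--K, Theorem~1.1]).
\end{itemize}

\subsection{Initial forms}
It is convenient to treat value group and residue field together. Let $\gr L$ be
the graded ring associated with $(L,v)$, and let $\wt L$ be its quotient field.
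Each $a\in L^\times$ has an {\bf initial form} $\ini a\in\gr L$. We write
$a\sim b$ for $\ini a=\ini b$, that is, for $v(a-b)>va$. The initial forms make
up the group $L^\times/(1+\cM_L)$. For an extension $L'|L$ we have
\[ [\wt{L'}:\wt L]=(vL':vL)[L'v:Lv], \]
and $\trdeg\wt{L'}|\wt L$ is the sum of $\trdeg L'v|Lv$ and the rational rank of
$vL'/vL$. An initial form of $L'$ which lies in $\wt L$ is an initial form of
$L$, as one sees by comparing homogeneous components. If $K$ is tame, then
$\wt K$ is perfect. If $\Omega$ is a tame hull of $L$, then
$\wt\Omega=\wt L\ph$. So we may speak of initial forms in $\wt L\ph$.

Let $L$ and $H$ be valued extensions of $K$. An {\bf initial embedding} of
$\wt L$ in $\wt H$, or in $\wt H\ph$, is an embedding over $\wt K$ which maps
initial forms to initial forms and induces an order preserving embedding of the
value groups. Equivalently, it is an embedding of the groups of initial forms
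which fixes those of $K$, induces such an embedding of value groups, and
restricts to an embedding of residue fields. The {\bf degree} of an initial
embedding $\iota:\wt L\to\wt H\ph$ is $[\wt H.\iota\wt L:\wt H]$.

Suppose that an initial form $\xi$ is algebraic over $\wt L$. Give $T$ the degree
of $\xi$. The polynomials in $(\gr L)[T]$ that vanish at $\xi$ form a homogeneous
ideal. Hence the minimal polynomial of $\xi$ is homogeneous, and it lifts to a
monic $f\in L[T]$ of the same degree. If $c$ is a root of $f$ with $\ini c=\xi$,
then the fundamental inequality shows that
\begin{equation}\label{lift}
\wt{L(c)}=\wt L(\xi),\qquad [L(c):L]=[\wt L(\xi):\wt L],
\end{equation}
and that $v$ extends uniquely from $L$ to $L(c)$. If $\xi$ is separable over
$\wt L$, then by Hensel's Lemma such a root exists in every henselian extension
of $L$ that has $\xi$ as an initial form. If $\xi$ is purely inseparable, then
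every root of $f$ will do.

\begin{lemma}\label{emb}
Let $K$ be tame and let $H$ be a henselian extension of $K$.

(a) Let $\xi_1,\ldots,\xi_l$ be initial forms of $H$. They can be numbered so
that $\xi_1,\ldots,\xi_s$ is a separating transcendence basis of
$\wt K(\xi_1,\ldots,\xi_l)|\wt K$. Any lifts $c_1,\ldots,c_s\in H$ of these can
be completed to lifts $c_1,\ldots,c_l\in H$ such that $M=K(c_1,\ldots,c_l)$ is
Abhyankar over $K$ and $\wt M=\wt K(\xi_1,\ldots,\xi_l)$.

(b) If $L|K$ is an Abhyankar function field, then every initial embedding
$\wt L\to\wt H$ is induced by a valuation preserving $K$-embedding $L\to H$.
\end{lemma}

\begin{proof}
(a) As $\wt K$ is perfect, a separating transcendence basis can be selected from
the generators. We have $\wt{K(c_1,\ldots,c_s)}=\wt K(\xi_1,\ldots,\xi_s)$. Now
apply (\ref{lift}) to the remaining $\xi_j$ in turn.

(b) Finitely many initial forms generate $\wt L|\wt K$ ([K2, Corollary~26]).
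Part (a) gives $M=K(c_1,\ldots,c_l)\subset L^h$ with $\wt M=\wt L$. The extension
$L^h|M^h$ is finite and immediate, so it is trivial by (T3). Send
$c_1,\ldots,c_s$ to lifts of the images of their initial forms. Send each further
$c_j$ to the root, with the required initial form, of the image of its minimal
polynomial. This embeds $M$, and hence $M^h=L^h$, as desired.
\end{proof}

\begin{lemma}\label{refine}
Let $\iota:\wt L\to\wt H\ph$ be an initial embedding of degree at most $C$. Let
$\bar v$ be a valuation of $Hv$ which is trivial on $Kv$. Extend it to $(Hv)\ph$
and pull it back to $Lv$. Then $\iota$ induces an initial embedding of degree at
most $C$ for the composite valuations on $L$ and $H$. Relations
$\iota(\ini a)=\ini b$ are preserved.
\end{lemma}

\begin{proof}
By (\ref{lift}), $\wt H.\iota\wt L=\wt{H_1}$ for an extension $H_1|H$ of degree at
most $C$. For a composite valuation, the group of initial forms is the quotient
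of the old group by the $1$-units of $\bar v$. So $\iota$ induces an initial
embedding $\wt L\to\wt{H_1}$ for the composite valuations. For these,
$\wt{H_1}|\wt H$ is again purely inseparable, of degree at most $[H_1:H]$.
\end{proof}

\subsection{A bound for multiplicities}
For a noetherian local ring $R$ of dimension at most $d$, let $e_d(R)$ be its
multiplicity if $\dim R=d$, and $0$ otherwise.

\begin{lemma}\label{mult}
Let $k$ be a perfect field and let $Y\subseteq\mathbb P^{N-1}_k$ be a closed
subscheme whose Hilbert function at $j$ is at most $\Delta j^n/n!+O(j^{n-1})$.
Let $\zeta\in Y$ be a point whose closure has dimension $s$ and lies in no
hyperplane. Then
\[ N\cdot e_{n-s}(\cO_{Y,\zeta})\;\le\;(n+1)\Delta . \]
\end{lemma}

\begin{proof}
Set $\mu=e_{n-s}(\cO_{Y,\zeta})$ and assume $\mu>0$. Pass to the algebraic
closure of $k$. Since $k$ is perfect, the closure $Z$ of $\zeta$ stays reduced,
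and $Y$ has multiplicity $\mu$ at each generic point of $Z$. No linear form
vanishes on $Z$, so $Z$ contains $N$ linearly independent closed points. We take
them as the coordinate points $z_1,\ldots,z_N$. By [N, (40.1)], multiplicity does
not increase under localization in this situation, so $e_n(\cO_{Y,z_i})\ge\mu$.

Let $Y_0$ be defined by the initial ideal of $Y$ for some monomial order. It is
the flat limit of $Y$ under a one-parameter group of diagonal matrices, and this
group fixes each $z_i$. The lengths of the infinitesimal neighborhoods of $z_i$
are upper semicontinuous in the family. Hence $e_n(\cO_{Y_0,z_i})\ge\mu$.

The $n$-dimensional components of $Y_0$ are coordinate subspaces $\Pi$, with
multiplicities $m_\Pi$ whose sum is at most $\Delta$. Each $\Pi$ contains exactly
$n+1$ of the $z_i$. Therefore
\[ N\mu\le\sum_i e_n(\cO_{Y_0,z_i})=\sum_i\sum_{\Pi\ni z_i}m_\Pi\le(n+1)\Delta.
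\qedhere \]
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem~\ref{key}}
Set $s=n-\delta=\trdeg\wt F|\wt K$. Choose a finite-dimensional $K$-subspace
$V\subset F$ which contains $1$, generators of $F|K$, and $s$ elements whose
initial forms are algebraically independent over $\wt K$. Let $V^j$ be the span
of the $j$-fold products. Then $\dim V^j=\Delta_0j^n/n!+O(j^{n-1})$ for some
$\Delta_0>0$. For $W=V^D$, $N=\dim W$ and $\Delta=\Delta_0D^n$, the quotient
$\Delta/N$ tends to $n!$ as $D$ grows. We fix $D$ such that
\begin{equation}\label{ratio}
(n+1)\Delta/N<(n+1)!+1 .
\end{equation}
By (T6), $W$ has a valuation basis $b_0,\ldots,b_{N-1}$. After dividing $W$ by
$b_0$ we may assume that $b_0=1$. The $b_i$ generate $F|K$. Their initial forms
$\beta_i$ are linearly independent over $\wt K$ and generate an extension of
transcendence degree $s$.

\medskip\noindent{\bf The degeneration.}
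Let $I\subset K[B_0,\ldots,B_{N-1}]$ be the ideal generated by the homogeneous
relations among the $b_i$. Give the polynomial ring the monomial valuation with
$vB_i=vb_i$. Let $Y\subseteq\mathbb P^{N-1}_{\wt K}$ be defined by the initial
forms of the homogeneous elements of $I$. By Gaussian elimination, each graded
piece of $I$ has a valuation basis. So the Hilbert function of $Y$ at $j$ is at
most $\dim W^j=\Delta j^n/n!+O(j^{n-1})$.

The tuple $\beta=(\beta_i)$ is an $\wt F$-valued point of $Y$. Let $\zeta\in Y$
be its image. The closure of $\zeta$ has dimension $s$ and lies in no hyperplane.
Lemma~\ref{mult} and (\ref{ratio}) give
\begin{equation}\label{mu}
e_\delta(\cO_{Y,\zeta})\le(n+1)!\,.
\end{equation}

\medskip\noindent{\bf A model over an Abhyankar subfield.}
Number the $\beta_i$ so that $\beta_1,\ldots,\beta_s$ is a separating
transcendence basis of $\wt K(\beta)|\wt K$. By Lemma~\ref{emb}(a) there are
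$c_i\in F^h$ with $c_i\sim b_i$, and $c_i=b_i$ for $i\le s$, which generate an
Abhyankar function field over $K$. We set
\[ E=K(c_0,\ldots,c_{N-1},U),\qquad y_i=b_i/c_i,\qquad
R=\cO_E[y_0,\ldots,y_{N-1}]. \]
The quotient field of $R$ is $F_1=F.E$, and $\trdeg F_1|E=\delta$. Let
$\mathfrak n$ be the maximal ideal of $R$ generated by $\cM_E$ and the $y_i-1$.
Set $\overline R=R_{\mathfrak n}/\cM_ER_{\mathfrak n}$. We claim that
\begin{equation}\label{fibre}
\dim\overline R\le\delta\quad\text{and}\quad e_\delta(\overline R)\le(n+1)!\,.
\end{equation}

Consider the homomorphism
\[ \wt K[B_0,\ldots,B_{N-1}]\longrightarrow(R/\cM_ER)\otimes_{Ev}\wt E,\qquad
B_i\longmapsto\beta_i\bar y_i . \]
It kills the initial form of every homogeneous $f\in I$. To see this, divide the
relation $f(c_0y_0,c_1y_1,\ldots)=0$ by a coefficient of least value and reduce
modulo $\cM_E$. It also sends $B_0$ to $1$ and $B_i$ to $\beta_i$ for
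$1\le i\le s$.

Let $Y'$ be the generic fiber of the projection
$(B_1,\ldots,B_s):Y\cap\{B_0=1\}\to\mathbb A^s$. We have shown that the spectrum
of $(R/\cM_ER)\otimes_{Ev}\wt E$ is a closed subscheme of the base change of $Y'$
to $\wt E$, with $\mathfrak n$ corresponding to the point $\beta$. Now $\zeta$ is
a closed point of $Y'$ with separable residue field. So the local ring of the
base change at $\beta$ has the same Hilbert--Samuel function as $\cO_{Y,\zeta}$.
Thus (\ref{fibre}) follows from (\ref{mu}).

\medskip\noindent{\bf The transcendence basis.}
The field $Ev$ is infinite because $U\in E$. Hence there are
$x_1,\ldots,x_\delta\in\mathfrak n$ which generate a reduction of the maximal
ideal of $\overline R$. The map $\cO_E[X_1,\ldots,X_\delta]\to R$,
$X_j\mapsto x_j$, is quasi-finite at $\mathfrak n$, and therefore also at the
generic point. So the $x_j$ form a transcendence basis of $F_1|E$.

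Let $C$ be the henselization of $\cO_E[x_1,\ldots,x_\delta]$ at the ideal
$(\cM_E,x_1,\ldots,x_\delta)$. It is a normal domain. By Zariski's Main Theorem,
the henselization $R^h$ of $R_{\mathfrak n}$ is a finite $C$-module. The ring
$C/\cM_EC$ is regular local with parameters $x_j$. Over it, $R^h/\cM_ER^h$ has
rank $e_\delta(\overline R)$, because the $x_j$ generate a reduction. The rank of
a finite module cannot drop under specialization. So by (\ref{fibre}), $R^h$ has
rank at most $(n+1)!$ over $C$.

Let $w$ be as in the theorem. It dominates $R_{\mathfrak n}$. Taking
henselizations with respect to $w$, we obtain compatible maps
$C\to E(x_1,\ldots,x_\delta)^h$ and $R^h\to F_1^h$. The first is injective, since
$C$ is a domain algebraic over $\cO_E[x_1,\ldots,x_\delta]$. The image of the
second spans $F_1^h$ over $E(x_1,\ldots,x_\delta)^h$. This proves the bound. \qed

\subsection{Lowering the transcendence defect}

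\begin{proposition}\label{step}
Let $(F|K,v)$ be as in Theorem~\ref{key}, and let $S\subset F^\times$ be finite.
Let $U_1,U_2$ be successive Gau{\ss} variables over $(F,v)$. Then there are an
extension $w$ of $v|_K$ to $F$ with transcendence defect less than $\delta$, and
an initial embedding
\[ \iota:\wt{(F,w)}\longrightarrow\wt{F(U_1,U_2)}\ph \]
of degree at most $q_n$, such that $\iota(\ini_wg)=\ini_vg$ for all $g\in S$.
\end{proposition}

\begin{proof}
Take $E$, $F_1$, $x_j$, $y_i$ from Theorem~\ref{key} with $U=U_1$. Then
$\wt{F_1}=\wt{F(U_1)}$ is algebraic over $\wt E$. Set $X=x_\delta$. Let $E'$ be
the relative algebraic closure of $E(x_1,\ldots,x_{\delta-1})$ in $F_1^h$. Let
$\Omega$ be a tame hull of $F_1^h$, and let $\cE$ be the relative algebraic
closure of $E'$ in $\Omega$. By (T2), $\cE$ is tame and $\Omega|\cE$ is
immediate. So
\[ \wt\cE=\wt\Omega=\wt{F_1}\ph . \]
Write $\cO=\cO_\cE$, $\cM=\cM_\cE$ and $k=\cE v$. We extend $v$ to the algebraic
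closure of $\Omega$.

By (T4), $F_1.\cE\subset\cE(y)^h$ for some $y\in F_1.\cE$. By the usual
description of the henselization, $F_1.\cE$ lies in a field
$L=\cE(y,\eta)\subset\cE(y)^h$ of the following kind: $v\eta>0$, the minimal
polynomial $f$ of $\eta$ has coefficients in $\cO_{\cE(y)}$, and $0$ is a simple
root of the reduction of $f$.

\medskip\noindent{\bf Step 1: discs.}
Let $\Lambda$ be the set of all $\gamma\in v\cE$ with $\gamma<v(y-c)$ for some
$c\in\cE$. It is an initial segment of $v\cE$ without a largest element. A
{\bf disc} of radius $\gamma\in\Lambda$ is given by $b,c\in\cE$ with
$vb=\gamma<v(y-c)$. Its coordinate is $z=(y-c)/b$, so $vz>0$. ``For small discs''
will mean ``for all discs with sufficiently large $\gamma\in\Lambda$''.

Let $A$ be the localization of $\cO[z]$ at $1+\cM[z]$. No element $\alpha$
algebraic over $\cE$ satisfies $v(y-\alpha)\ge\gamma$ for all $\gamma\in\Lambda$.
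Otherwise $\cE$ would have a proper immediate algebraic extension, by
[KA, Theorem~3]. Factoring into linear factors, we see that any given element of
$\cE(y)^\times$ lies in $\cE^\times(1+\cM A)$ for small discs.

In particular, for small discs $f\in A[T]$, and its reduction modulo $\cM A$ has
coefficients in $k$ and the simple root $0$. Let $B$ be the localization of
$A[\eta]$ at $1+(\cM,\eta)A[\eta]$. Then:
\begin{itemize}
\item $B$ is a localization of an \'etale $\cO[z]$-algebra, $B/\cM B=k[z]$, and
every maximal ideal of $B$ contains $\cM B$.
\item $v$ is non-negative on $B$ and positive on $\cM B$.
\item $B/zB=\cO$, since $\cO$ is henselian. We denote the resulting evaluation
map $\cE B\to\cE$ by $g\mapsto g(c)$.
\item $B_{\cM B}$ is the ring of a valuation $w$ of $L$ which is an immediate
extension of the Gau{\ss} valuation of $\cE(z)$. Thus
$\wt{(L,w)}=\wt\cE(\bar z)$, where $\bar z$ is the $w$-residue of $z$.
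\end{itemize}

Every nonzero $g\in\cE B$ can be written as $ag_0$ with $a\in\cE^\times$ and
$g_0\in B\setminus\cM B$. Indeed, we may assume $g\in B$. Choose $a\in\cO$ with
$va=wg$. Then $tg\in aB$ for some $t\in B\setminus\cM B$. As $t$ is not a zero
divisor modulo $\cM B$, the ring $B/tB$ is flat over $\cO$ ([EGA, 11.3.7]). So
$a$ is not a zero divisor modulo $t$, and it follows that $g\in aB$. We call the
image of $g_0$ in $k[z]$ the {\bf reduction} of $g$. It is defined up to a factor
in $k^\times$.

If $g\in L^\times$, then both $g$ and $g^{-1}$ lie in $\cE B$ for small discs. The
reduction of $g$ is then constant. Hence
\begin{equation}\label{const}
g\in g(c)(1+\cM B)\quad\text{for small discs.}
\end{equation}
In particular $g\sim g(c)$ holds for both $v$ and $w$.

\medskip\noindent{\bf Step 2: the function $X$ on small discs.}
We claim that there are a power $e$ of $p$ and $\varepsilon\in v\cE$ such that,
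for small discs,
\begin{equation}\label{mono}
X-X(c)\in a(z^e+\cM B)\quad\text{for some $a\in\cE$ with }
va=\varepsilon+e\gamma .
\end{equation}
This is Kaplansky's argument with Taylor expansions [KA]. The Hasse derivatives
with respect to $z$ extend to $B$ and are compatible with reduction. Let $X_j$ be
the $j$-th Hasse derivative of $X$ with respect to $y$.

Fix one disc, with data $b_0,c_0,z_0,B_0$, such that $X\in\cE B_0$. Let
$j_0\ge1$ be the order at $0$ of the reduction of $X-X(c_0)$. For a disc with
$\gamma>vb_0$ we have $z_0=c'+b'z$ with $b',c'\in\cM$. Then $B_0\subset B$ and
$B_0/(z_0-c')=\cO$. Expanding $X$ in $\cE B_0$ up to order $j_0$ around $c'$, we
obtain
\[ X-X(c)\;\in\;\sum_{j=1}^{j_0}X_j(c)\,b^jz^j\;+\;X_{j_0}(c)\,b^{j_0}\cM B . \]
For small discs, (\ref{const}) applies to the nonzero $X_j$ with $j\le j_0$, so
$vX_j(c)=vX_j$. Also, the minimum of the values $vX_j+j\gamma$ is then attained
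at a single index $e$, which does not depend on $\gamma$. This gives (\ref{mono})
with $\varepsilon=vX_e$.

If $e$ were not a power of $p$, then $\binom ej\ne0$ in $k$ for some $0<j<e$.
Differentiating (\ref{mono}), we would find that $X_j$ has the reduction
$z^{e-j}$. This contradicts (\ref{const}), and the claim is proved.

By (\ref{mono}), $v(X-X(c))>\varepsilon+e\gamma$. Moreover, the restriction of
$w$ to $\cE(X)$ is the Gau{\ss} valuation with center $X(c)$ and radius
$\varepsilon+e\gamma$.

\medskip\noindent{\bf Step 3: the choice of the disc.}
We choose the radius by means of a polynomial of minimal degree, in the manner of
key polynomials [ML] and minimal pairs [A--P--Z]. Fix $\gamma_0\in\Lambda$ such
that for all discs with $\gamma\ge\gamma_0$ we have (\ref{mono}), as well as
(\ref{const}) for the elements of $S$ and the $y_i$. Set
$\rho_0=\varepsilon+e\gamma_0$ and
\[ \mathcal D=\{\alpha\text{ algebraic over }E'\mid v(X-\alpha)\ge\rho_0\}. \]
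This is a nonempty ball. Irreducible polynomials over $E'$ stay irreducible over
the henselian field $F_1^h$. Therefore
\begin{equation}\label{conj}
v(X-\tau\alpha)=v(X-\alpha)
\end{equation}
for every $\alpha$ algebraic over $E'$ and every conjugate $\tau\alpha$ over
$E'$.

Let $E'^{\,r}$ be the absolute ramification field of the henselian field $E'$.
Let $\nu$ be the least degree over $E'^{\,r}$ of an element of $\mathcal D$. It
is a power of $p$. Let $\phi_0$ be the minimal polynomial over $E'^{\,r}$ of such
an element. Its coefficients lie in a finite Galois subextension of
$E'^{\,r}|E'$. Being tamely ramified, this extension contains an element
$\lambda_0$ with $v\lambda_0\ge0$ and trace $1$. Set
\[ \phi=\operatorname{Tr}(\lambda_0\phi_0)\in E'[T]. \]
A monic polynomial of degree $\nu$ has all its roots in $\mathcal D$ if and only
if its $j$-th Taylor coefficient at a fixed point of $\mathcal D$ has value at
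least $(\nu-j)\rho_0$, for all $j$. By (\ref{conj}), all conjugates of $\phi_0$
satisfy this condition. Hence so does $\phi$, which is monic of degree $\nu$. By
the minimality of $\nu$, $\phi$ is irreducible over $E'^{\,r}$. All its roots
$\theta$ satisfy
\[ v(X-\theta)=\rho:=\tfrac1\nu\,v\phi(X)\ge\rho_0 . \]

Since $v\cE$ is $p$-divisible, $\gamma:=(\rho-\varepsilon)/e$ lies in $v\cE$, and
$\gamma\ge\gamma_0$. In fact $\gamma\in\Lambda$. Otherwise $\gamma$ would exceed
all elements of $\Lambda$, and by (\ref{mono}), $\phi(X)$ would have the
reduction $z^{e\nu}$ on all small discs, against (\ref{const}). {\it From now on
we fix a disc of this radius $\gamma$, and its valuation $w$.}

Write $X_0=X(c)$, so that $v(X-X_0)>\rho=v(X_0-\theta)$. Any two roots of $\phi$
are of the form $\theta$, $\tau\theta$ with $\tau$ in the absolute ramification
group of $E'$. For such $\tau$ we have $\tau(X_0-\theta)\sim X_0-\theta$. By
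(\ref{conj}) we also have $v(\tau X_0-X_0)>\rho$. It follows that
$X_0-\tau\theta\sim X_0-\theta$. Consequently, all factors of
\[ \frac{\phi(X)}{\phi(X_0)}=\prod_\theta\Bigl(1+\frac{X-X_0}{X_0-\theta}\Bigr) \]
have the same $w$-residue, and their $v$-residue is $1$. As $\nu$ is a power of
$p$, we obtain from (\ref{mono}) that
\[ \ini_w\phi(X)=u\cdot\ini_v\phi(X),\qquad\text{where }
u=1+\lambda\bar z^{\,e\nu}\text{ with }\lambda\in k^\times . \]
The element $u$ is transcendental over $\wt\cE$, and $\wt\cE(\bar z)$ is purely
inseparable over $\wt{F_1}(u)$. We identify $u$ with the residue of $U_2$. This
gives an initial embedding $\iota$ of $\wt{(L,w)}$ in $\wt{F(U_1,U_2)}\ph$. By
(\ref{const}), $\iota(\ini_wg)=\ini_vg$ for $g\in S$.

\medskip\noindent{\bf Step 4: the degree.}
A nonzero $h\in E'[T]$ of degree less than $\nu$ has no root in $\mathcal D$. So
$h(X)\sim h(X_0)$ for both $v$ and $w$, and $\ini_wh(X)=\ini_vh(X)\in\wt{F_1}$.
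Write an arbitrary nonzero element of $E'[X]$ as $\sum_ih_i(X)\phi(X)^i$ with
$\deg h_i<\nu$. The $w$-initial form of the $i$-th term lies in $\wt{F_1}u^i$, so
no cancellation occurs. Hence
\[ \wt{(E'(X),w)}\subseteq\wt{F_1}(u). \]
By (\ref{const}) we have $w(y_i-1)>0$, so Theorem~\ref{key} applies to $w$. It
shows that $\wt{(F_1,w)}$ has degree at most $(n+1)!$ over
$\wt{(E(x_1,\ldots,x_\delta),w)}$, which is a subfield of $\wt{F_1}(u)$. So the
restriction of $\iota$ to $\wt{(F,w)}$ has degree at most $(n+1)!$. This degree
is a power of $p$, hence at most $q_n$.

Finally, $\wt{(L,w)}$ has transcendence degree $n-\delta+2$ over $\wt K$, and
$\trdeg L|F=1$. So $\wt{(F,w)}$ has transcendence degree at least $n-\delta+1$
over $\wt K$.
\end{proof}

\subsection{Removing the auxiliary variables}
We now eliminate the Gau{\ss} variables, together with the assumption that $K$ is
maximal.

\begin{proposition}\label{point}
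Let $(K,v)$ be tame, and let $(F|K,v)$ be a function field of transcendence
degree $n$ and transcendence defect $\delta$. Let $A\subset F$ be a finitely
generated $K$-algebra and $S\subset A\setminus\{0\}$ a finite set. Then there are
an Abhyankar function field $M|K$, a $K$-homomorphism $\sigma:A\to M$ and an
initial embedding $\iota:\wt M\to\wt F\ph$ of degree at most $q_n^{\,\delta}$,
such that $\sigma g\ne0$ and $\iota(\ini\sigma g)=\ini g$ for all $g\in S$.
\end{proposition}

\begin{proof}
We may assume $\delta\ge1$, so that $v$ is nontrivial on $F$.

\medskip\noindent{\bf Case 1: $Fv$ is infinite, or $vF$ has no least positive
element.}
Let $\Omega$ be a tame hull of $F$, and let $K'$ be a maximal immediate extension
of $K$. Then $K'$ is tame. Let $K^*\subset F^*\subset\Omega^*$ be ultrapowers
with respect to one ultrafilter, chosen so that they are
$(|K'|+\aleph_0)^+$-saturated. By (T5) we can embed $K'$ in $K^*$ over $K$. Set
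$F'=F.K'\subset F^*$. Initial forms of $F$ that are algebraically independent
over $\wt K$ remain so over $\wt{K^*}$. Hence $F'|K'$ has transcendence degree at
most $n$ and transcendence defect at most $\delta$.

We apply Proposition~\ref{step} at most $\delta$ times and compose the
embeddings. This yields an Abhyankar valuation $w$ of $F'|K'$, Gau{\ss} variables
$U_1,\ldots,U_j$ over $(F',v)$, and an initial embedding of $\wt{(F',w)}$ in
$\wt{F'(U_1,\ldots,U_j)}\ph$. It has degree at most $q_n^{\,\delta}$ and preserves
the initial forms of the elements of $S$.

If $Fv$ is infinite, then by saturation $F'(U_1,\ldots,U_j)$ embeds in $F^*$ over
$F'$. If $Fv$ is finite, we first apply Lemma~\ref{refine} to the lexicographic
valuation of rank $j$ on the residue field for which the residues of the $U_i$
have positive values. The refinement of $w$ is again Abhyankar, and we keep the
name $w$. The $U_i$ now have positive values in distinct archimedean classes, all
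infinitesimal with respect to $vF'$. As $vF$ has no least positive element, such
values exist in $vF^*$. So again $F'(U_1,\ldots,U_j)$ embeds in $F^*$ over $F'$.

In both situations we obtain an initial embedding
\[ \iota^*:\wt{(F',w)}\longrightarrow\wt{F^*}\ph\subseteq\wt{\Omega^*} \]
of degree at most $q_n^{\,\delta}$, with $\iota^*(\ini_wg)=\ini_vg$ for $g\in S$.

Let $\xi_1,\ldots,\xi_l$ be initial forms which generate the image of $\iota^*$
over $\wt{K'}$. Represent each $\xi_j$ by a family $(\xi_{j,i})_i$ of initial
forms of $\Omega$. The minimal polynomial of $\xi_j$ over
$\wt{F^*}(\xi_1,\ldots,\xi_{j-1})$ is a homogeneous relation among finitely many
initial forms, so it can be expressed in the language of valued fields. By
\L o\'s's Theorem,
\[ [\wt F(\xi_{1,i},\ldots,\xi_{l,i}):\wt F]\le q_n^{\,\delta}
\quad\text{for almost all }i . \]
By Lemma~\ref{emb}(a) there are Abhyankar function fields $M_i|K$ inside $\Omega$
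with $\wt{M_i}=\wt K(\xi_{1,i},\ldots,\xi_{l,i})$.

The ultraproduct $H\subset\Omega^*$ of the fields $M_i^h$ is henselian and
contains $K'$, and $\wt H$ contains the image of $\iota^*$. By
Lemma~\ref{emb}(b), $\iota^*$ is induced by a $K'$-embedding $\sigma^*:F'\to H$.
It satisfies $\sigma^*g\sim g$ in $\Omega^*$ for $g\in S$. Since $A$ is finitely
presented, for almost all $i$ there is a $K$-homomorphism $\sigma:A\to M_i^h$
with $\sigma g\sim g$ in $\Omega$ for $g\in S$. For a suitable $i$, we take $M$
to be the quotient field of $\sigma A$, and $\iota$ to be the inclusion of
$\wt M$ in $\wt\Omega=\wt F\ph$.

\medskip\noindent{\bf Case 2: $Fv$ is finite and $vF$ has a least positive
element.}
We may assume that $S$ contains an element of this value. Write $v$ as the
composition of a valuation $v_1$ of $F$ with a valuation $\bar v$ of $Fv_1$ whose
value group is $\Z$. Then $Fv_1$ is infinite, and $v_1$ has transcendence defect
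at most $\delta$. As $vK$ is $p$-divisible, $v_1$ and $v$ agree on $K$.

We apply Case~1 to $v_1$, and then Lemma~\ref{refine} to $\bar v$. This gives a
function field $L|K$, a homomorphism $\sigma_1:A\to L$ and an initial embedding
with all required properties, except that $L|K$ is only known to be Abhyankar for
$v_1$. The valuation $\bar v$ is discrete on $Lv_1$, with a finite residue field
$k$. So $\wt L|\wt K$, formed with respect to $v$, is generated by finitely many
initial forms. By Lemma~\ref{emb}(a) there is $M_0\subset L^h$, Abhyankar over
$K$ for $v$, with $\wt{M_0}=\wt L$. Let $\pi\in M_0$ have least positive value.

The field $M_0^h$ is henselian and defectless for $v$, by (T3), and hence also
for $v_1$. With respect to $v_1$, the extension $L^h|M_0^h$ has no transcendence
defect and does not enlarge the value group. Further, $M_0v_1$ is a function
field in one variable over a finite field. So with $t=\pi v_1$,
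\[ M_0^hv_1=k(t)^h\subseteq L^hv_1\subseteq k((t)). \]
The field $k(t)^h$ is existentially closed in $k((t))$ ([K2, Theorem~35]). By
(T5), $M_0^h$ is existentially closed in $L^h$ as a field.

In both fields, $vx\ge0$ is equivalent to $\exists z\;z^2+z=\pi x^2$. For
$g\in S$ choose $m_g\in M_0$ with $m_g\sim\sigma_1g$. Consider the statement that
there is a $K$-homomorphism $\sigma$ on $A$ with $v(\sigma g/m_g-1)\ge v\pi$ for
all $g\in S$. It is existential and holds in $L^h$, so it holds in $M_0^h$. We
take $M$ to be the quotient field of $\sigma A$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and its corollaries}
The remaining construction follows [K--P] and [K2, Section~3.1]. If $\delta=0$,
take $P=Q$. Otherwise set $v=v_Q$ and $s=n-\delta$. Let $S$ consist of the
nonzero $a_i$ and of $s$ elements whose initial forms are algebraically
independent over $\wt K$. Since $K$ is perfect, $F$ is the quotient field of a
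smooth $K$-algebra $A\supset S$.

Take $M$, $\sigma$ and $\iota$ from Proposition~\ref{point}, with $M$ the quotient
field of $\sigma A$. By means of $\iota$ we regard $vM$ as a subgroup of the
$p$-divisible hull of $v_QF$, and $Mv$ as a subfield of $(FQ)\ph$. Then
\[ \Gamma=v_QF+vM\quad\text{and}\quad\kappa=FQ.Mv \]
satisfy (\ref{bound}), and $\sigma a_i$ has the same value and residue as $a_i$.
By the choice of $S$, we have $\trdeg Mv|Kv=\dim Q$, and $vM/vK$ has rational
rank $\rr Q$. In particular, $\trdeg M|K=s$ and $vM\ne0$.

Let $\mathfrak p=\ker\sigma$. Choose $t_1,\ldots,t_s\in A$ whose images form a
separating transcendence basis of $M|K$. Choose $t_{s+1},\ldots,t_n\in\mathfrak p$
which form a regular system of parameters of $A_{\mathfrak p}$. Then $A$ is
\'etale over $K[t_1,\ldots,t_n]$ at $\mathfrak p$.

Next we construct a valued rational function field $M_1=M(z_{s+1},\ldots,z_n)$
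with all $vz_j\ge0$. The first $d_1-\dim Q$ variables are Gau{\ss} variables. The
next $r_1-\rr Q$ variables have values which generate $\Gamma_1$ over $\Gamma$.
The remaining ones generate an immediate extension. This is possible by (T7),
because $d_1+r_1\ge1$.

If $b\in M^\times$ has sufficiently large value, then Hensel's Lemma gives a
$K$-homomorphism $\sigma':A\to M_1^h$ such that
\[ \sigma't_i=\sigma t_i\ \ (i\le s),\qquad\sigma't_j=bz_j\ \ (j>s),\qquad
\sigma'g\sim\sigma g\ \ (g\in S). \]
The elements $\sigma't_1,\ldots,\sigma't_n$ form a transcendence basis of
$M_1^h|K$. So $\sigma'$ extends to an embedding of $F$, and $M_1^h$ is algebraic
over its image. Let $P$ be the induced place of $F$. Then $\dim P=d_1$ and
$\rr P=r_1$, and the $a_i$ have the prescribed values and residues. The other
assertions of (a) and (b) hold for $M_1v$ and $vM_1$, and they pass to the
subfield $FP$ and the subgroup $v_PF$. \qed

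\medskip
Corollary~\ref{largep} is the case $q_n=1$.

\medskip\noindent{\bf Proof of Corollary~\ref{abh}:}
Choose a transcendence basis $\mathcal T$ of $K|K_0$ with algebraically
independent initial forms. Add the following finitely many elements to the $a_i$:
\begin{itemize}
\item the elements of $\mathcal T$, chosen so that those of nonzero value have
rationally independent values over $v_\wp K_0$;
\item elements of $K$ whose values and residues generate $v_\wp K$ and $K\wp$
over those of $K_0$;
\item for each extension $\wp'\ne\wp$ of $\wp|_{K_0(\mathcal T)}$ to $K$, an
element of $\cO_\wp\setminus\cO_{\wp'}$.
\end{itemize}
A place over $K_0$ with the same values and residues as $Q$ on these elements
restricts to $\wp$ on $K$. Now apply Theorem~\ref{main} to $F|K_0$, with $d_1$
and $r_1$ increased by the dimension and the rational rank of $\wp$ over $K_0$.
The transcendence defect is still $\delta$. \qed

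\medskip\noindent{\bf Proof of Corollary~\ref{triv}:}
As $FQ|K$ is separable, $FQ\otimes_KK\ph$ is a field. So the extension of $Q$ to
$F.K\ph$ has value group $v_QF$. Apply Theorem~\ref{main} over $K\ph$ with
$r_1=\rr Q$ and $d_1=n-r_1$, and restrict the resulting place to $F$. \qed

\subsection{Proof of Theorem~\ref{ex}}
The example uses an additive polynomial in several variables, an idea taken from
[K1]. Set $\nu=p^h$. Define rational function fields
\[ k_i=\mathbb F_p(a,c_1,\ldots,c_i,b_i)\qquad(i\ge0), \]
and embed $k_{i-1}$ in $k_i$ by $b_{i-1}=b_i^\nu-ac_i^\nu$. Let $k$ be their
union. Then $a\notin k^p$. Let $K=k(t\ph)$ with the $t$-adic place $\wp$, and set
$s_i=t^{-1/\nu^i}$. In the power series field $k((\Z[1/p]))$ consider
\[ x=\sum_{j\ge1}c_js_j,\qquad y=\sum_{j\ge1}b_js_j . \]
Let $x_i$ and $y_i$ be obtained from $x$ and $y$ by omitting the terms with
$j\le i$. The sums telescope, and we get
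\begin{equation}\label{tel}
y_i^\nu-ax_i^\nu-y_i=b_is_i\qquad(i\ge0).
\end{equation}
Set $F=K(x,y)$. The place $Q$ induced by the power series field is an immediate
extension of $\wp$.

Let $P\in S(F|K;\wp)$ be any place with $a^{1/\nu}\notin FP$, for instance $Q$,
and write $v=v_P$. Then $v(Y^\nu-aX^\nu)=\nu\min(vX,vY)$ for all $X,Y\in F$. The
right hand side of (\ref{tel}) has negative value, so $\min(vx_i,vy_i)<0$. It
follows from (\ref{tel}) that
\[ \min(vx_i,vy_i)=\tfrac1\nu\,vs_i=vs_{i+1}. \]
Applying this to $i+1$, we see that $x_i/s_{i+1}=c_{i+1}+x_{i+1}/s_{i+1}$ has
residue $c_{i+1}$. This residue is transcendental over $k_i$. So $x_i/s_{i+1}$ is
a Gau{\ss} variable over $k_i(t\ph)$, and $k_i(t\ph,x)$ has value group $vK$ and
residue field $k_i(c_{i+1})\subset k$.

As this holds for all $i$, the element $x$ is transcendental over $K$, and
$K(x)|K$ is immediate for $P$. By (\ref{tel}), $F|K(x)$ is algebraic. Hence
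$\trdeg F|K=1$ and $\dim P+\rr P=0$. \qed

\end{document}
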